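# A short proof of the Han–Morris–Treglown theorem on clique factors in randomly perturbed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Morris and Treglown proved that if an $n$-vertex graph $G$ has minimum degree at least $(1-k/r+\gamma)n$ and $r\mid n$, then $G\cup G(n,Cn^{-2/k})$ asymptotically almost surely has a $K_r$-factor. We give a short proof that treats all $2\le k\le r$ at once and uses only standard probabilistic inequalities. It also shows that $C$ can be taken polynomial in $1/\gamma$.

## 1. Introduction

A *$K_r$-factor*, or perfect $K_r$-tiling, is a partition of the vertex set of a graph into $r$-cliques. We study such factors in the randomly perturbed graphs of Bohman, Frieze and Martin [5]. We write a.a.s. for "with probability $1-o(1)$".

**Theorem 1.** *Let $2\le k\le r$, and let $n\to\infty$ through multiples of $r$.*

*(a) For every $0<\gamma<k/r$ there is $C\le(2/\gamma)^{O_r(1)}$ with the following property. If $G$ has $n$ vertices, $\delta(G)\ge(1-k/r+\gamma)n$ and $p\ge Cn^{-2/k}$, then a.a.s. $G\cup G(n,p)$ has a $K_r$-factor.*

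*(b) For every $0<\alpha<1-(k-1)/r$ there are $c>0$ and $n$-vertex graphs $G$ with $\delta(G)\ge\alpha n$ such that, if $p\le cn^{-2/k}$, then a.a.s. $G\cup G(n,p)$ has no $K_r$-factor.*

Thus for $1-k/r<\alpha<1-(k-1)/r$ the threshold is $n^{-2/k}$, sharp up to constant factors. Apart from the bound on $C$, this is the main theorem of Han, Morris and Treglown [9].

### Previous work

The case $k=r$ is due to Balogh, Treglown and Wagner [4]. Böttcher, Montgomery, Parczyk and Person [6] gave a regularity-free approach to that case. The case $k=2$, $r\ge4$ also follows from a Ramsey–Turán theorem of Knierim and Su [12].

The boundary values $\alpha=1-k/r$ were settled by Böttcher, Parczyk, Sgueglia and Skokan [7], by Antoniuk, Kamčev and Reiher [1], and by Antoniuk, Kamčev, Reiher and Tukara [2]. Those results require larger $p$ and do not imply Theorem 1.

To my knowledge, [9] contains the only previous proof for all $k$ and $r$. It uses Szemerédi's regularity lemma, Komlós's tiling theorem [13] and Montgomery's robustly matchable graphs [15]. It builds different absorbing gadgets in three ranges of $(k,r)$. When $r/2<k<r$, it also partitions $G$ into reachability classes, builds an absorber for each class, and repairs divisibility between the classes.

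### What is new

The contribution here is the proof, together with the polynomial bound on $C$. There are three simplifications.

1. **A greedy almost-factor (§3).** We remove cliques one at a time, using a potential function to preserve the degree condition. This replaces the regularity lemma and Komlós's theorem.
2. **One gadget (§4).** A single gadget with $4r-1$ internal vertices links any two vertices, even in different components of $G$. This removes the case analysis, the reachability partition and the divisibility repair.
3. **An explicit template (§5).** The absorber is modelled on the $r$-sets of integers of diameter less than $2r$. This replaces robustly matchable graphs.

The overall strategy is the absorbing method of Rödl, Ruciński and Szemerédi [16], with a reservoir and a template as in [15]. Our switches witness reachability in the sense of Lo and Markström [14]. From [9] we keep three ideas: splitting a gadget into deterministic and random edges, embedding rooted gadgets in several rounds, and using two random cliques with a common vertex to cross between parts of $G$. No result from these papers is assumed.

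### Notation and tools

Fix $2\le k\le r$. Throughout, $G$ is a graph on a set $V$ of $n$ vertices, and $n$ is large in terms of all constants. In §§2–5, $R$ is a copy of $G(n,p)$ on $V$, where $p=Cn^{-2/k}$ and $C\ge1$. By monotonicity it suffices to prove (a) for this $p$.

The sets in the statement of each lemma are fixed before $R$ is exposed. All $o(1)$ terms are uniform over $G$ and these sets. For fixed $j$, we may assume that $R$ contains the union of $j$ independent copies of $G(n,p/j)$, which we call *rounds*.

A set is *tileable* if it can be partitioned into $r$-cliques of $G\cup R$. Neighbours always refer to $G$. Put $\bar d(v,U)=|U\setminus N_G(v)|$, and call $U\subseteq V$ *$\gamma$-good* if
$$\bar d(v,U)\le (k/r-\gamma)|U|\qquad\text{for every }v\in V.$$
The degree condition in (a) says that $V$ is $\gamma$-good. It implies that
$$V\setminus Y\text{ is }\gamma/2\text{-good whenever }|Y|\le\gamma n/2.\tag{1}$$

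We use Chebyshev's inequality and the following two bounds (see [11, Chapter 2]).

* **Hoeffding.** A hypergeometric variable with $m$ draws exceeds its mean by at least $\theta m$ with probability at most $e^{-2\theta^2m}$.
* **Janson.** Let $(H_i)$ be a finite family of nonempty edge sets, not necessarily distinct. Put $\mu=\sum_i p^{|H_i|}$ and $\Delta=\sum p^{|H_i\cup H_j|}$, where the latter sum is over ordered pairs $(i,j)$ with $H_i\cap H_j\neq\emptyset$, including $i=j$. Then $R$ contains no $H_i$ with probability at most $e^{-\mu^2/(2\Delta)}$.

## 2. Embedding a small graph

A *pattern* is a graph $F$ with an independent set $W$ of *roots*, an ordered partition of the other vertices into $\ell$ possibly empty *bags*, and a red/blue colouring of the edges, such that:

* **(P1)** No blue edge lies inside a bag.
* **(P2)** Every block of the red graph has at most $k$ vertices. (A block is a bridge or a maximal 2-connected subgraph.)
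* **(P3)** No two roots lie in the same red component, and no root lies in a red $K_k$.

Blue edges will come from $G$ and red edges from $R$.

Let $d_i$ be the total number of roots and earlier bags joined to the $i$th bag by a blue edge. Sets $U_1,\dots,U_\ell\subseteq V$, not necessarily disjoint, are *$\beta$-suitable* if, for each $i$, every set of at most $d_i$ vertices of $V$ has at least $\beta n$ common neighbours in $U_i$. For the empty set this means $|U_i|\ge\beta n$. A *copy of $F$ in $(U_i)$* is an embedding of $F$ into $G\cup R$ that maps the $i$th bag into $U_i$ for each $i$.

**Lemma 2.** *For every pattern $F$ and $0<\beta\le1/2$ there is $c=\beta^{O_F(1)}\in(0,1]$ such that the following hold for all $\beta$-suitable $U_1,\dots,U_\ell$.*

*(i) If $W=\emptyset$, the probability that there is no copy of $F$ in $(U_i)$ is at most $e^{-cCn}$.*

*(ii) Let $\rho_1,\dots,\rho_s:W\to V\setminus\bigcup_i U_i$ be injections with disjoint images. The probability that none of them extends to a copy of $F$ in $(U_i)$ is at most $\exp(-c\min\{Cn,\,sn^{1/k}\})$.*

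**Proof.** In case (i), take $s=1$ and let $\rho_1$ be the empty map. Let $F$ have $b$ non-root vertices and $g$ red edges. A *candidate* is an injection $V(F)\to V$ that extends one of the given root maps, maps each bag into its set $U_i$, and maps blue edges to edges of $G$.

*Counting candidates.* This is the usual supersaturation argument (compare [8]). Fix a root map. Let $\mathcal E$ consist of the tuples $(u_1,\dots,u_\ell)\in U_1\times\dots\times U_\ell$ for which sending the whole $i$th bag to $u_i$, for every $i$, takes all blue edges to edges of $G$. Choosing $u_1,\dots,u_\ell$ in order and using (P1) gives $|\mathcal E|\ge(\beta n)^\ell$.

Take $b$ independent uniform samples from $V$ for each of the $\ell$ coordinates. All $b^\ell$ resulting tuples lie in $\mathcal E$ with probability at least $\sigma:=\beta^{\ell b^\ell}$. Indeed, pass from one sample to $b$ samples one coordinate at a time. If $q$ is the probability of success conditional on the other coordinates, such a step replaces $\mathbb E q$ by $\mathbb E q^b\ge(\mathbb E q)^b$.

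Map the vertices of each bag to the first samples of its coordinate. This gives a uniformly random map $V(F)\setminus W\to V$. Only $O(n^{b-1})$ such maps are not injective, so there are at least $s\sigma n^b/2$ candidates in total.

*Finding the red edges.* If $g=0$ we are done. Otherwise apply Janson's inequality to the images of the red edge set under the candidates. We have $\mu\ge s\sigma n^bp^g/2$.

Suppose that the red images of two candidates $\phi,\psi$ share an edge. The shared edges, pulled back by $\phi$, form a red subgraph $J$ of $F$ without isolated vertices. Let $J$ have $j$ non-root vertices and $\kappa$ components. Given $J$, $\phi$ and the root map of $\psi$, there are $O(n^{b-j})$ choices for $\psi$. Each contributes
$$p^{2g-e(J)}\le p^{2g}\,n^{2e(J)/k}/C$$
to $\Delta$. Summing over the blocks $B$ of $J$ and using (P2),
$$2e(J)\le\sum_B v(B)(v(B)-1)\le k\sum_B(v(B)-1)=k(v(J)-\kappa).$$
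Equality throughout requires every block to be a $K_k$.

If $J$ has no root, then $2e(J)\le k(j-1)$. Such pairs contribute $O(s^2n^{2b}p^{2g}/(Cn))$ in total.

If $J$ has a root, then (P3) shows that $v(J)-\kappa\le j$ and that equality fails. Hence $2e(J)\le kj-1$. Moreover, $\phi$ and $\psi$ have the same root map. Such pairs contribute $O(sn^{2b}p^{2g}n^{-1/k})$ in total.

Therefore
$$\frac{\Delta}{\mu^2}\le O_F(\sigma^{-2})\left(\frac1{Cn}+\frac1{sn^{1/k}}\right),$$
and the second term is absent in case (i). Janson's inequality completes the proof. ∎

## 3. A greedy almost-factor

**Lemma 3.** *Let $0<\gamma<k/r$ and $0<\varepsilon\le1$. There is $C_0=(2/(\gamma\varepsilon))^{O_r(1)}$ such that, if $C\ge C_0$ and $U^*$ is $\gamma$-good, then a.a.s. $U^*$ has a tileable subset omitting fewer than $\varepsilon n$ of its vertices.*

We first find, for any vertex weights, a clique whose weight is nearly average or better. This is the linear programming dual of a fractional tiling statement; compare [10]. We then choose the weights by the multiplicative weights method (see [3]).

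**Proof.** Put $\beta=\gamma\varepsilon^2/(2r)$ and $h=\lceil\beta n\rceil$. Make the clique on $\{0,\dots,r-1\}$ into a rootless pattern whose $i$th bag is $\{j:(i-1)k\le j<ik\}$, for $1\le i\le\lceil r/k\rceil$. Edges inside bags are red and all others are blue, so $d_i=i-1$.

There are at most $2^{rn}$ choices of $(U_i)$. If $cC\ge r$, then by Lemma 2(i), a.a.s. every $\beta$-suitable choice contains a copy of this pattern. Assume this. The rest of the proof is deterministic.

**Claim.** *Let $U$ be $0$-good with $m=|U|\ge\varepsilon n$, and let $a:U\to[0,w]$. Write $a(S)=\sum_{u\in S}a(u)$. Then $U$ contains an $r$-clique $K$ of $G\cup R$ with*
$$a(K)\ge\frac rm\big(a(U)-hw\big).\tag{2}$$

To prove the claim, order $U$ by non-increasing weight. Let $U_i$ consist of the first $\lfloor(i-1)km/r\rfloor+h$ vertices. This number is at most $m$, since $(i-1)k\le r-1$ and $h\le m/r$. Any $i-1$ vertices have at most $\lfloor(i-1)km/r\rfloor$ non-neighbours in $U$ altogether, so these sets are $\beta$-suitable.

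We obtain a clique $K$ whose vertex $j$ has position at most $jm/r+h$, for $0\le j<r$. Hence every initial segment $I$ of $U$ satisfies
$$|K\cap I|\ge \frac rm(|I|-h).$$
Take $I=\{u:a(u)>\tau\}$ and integrate over $0\le\tau\le w$. This proves (2).

Now put $\lambda=n^{-1/2}$ and define
$$f_v(S)=\bar d(v,S)-(k/r-\gamma)|S|,\qquad \Psi(S)=n+\sum_{v\in V}e^{\lambda f_v(S)}.$$
Each $f_v$ is additive, with $|f_v(S)|\le|S|$. Since $U^*$ is $\gamma$-good, $\Psi(U^*)\le2n$.

Start with $U=U^*$. While $U$ is $0$-good and $m=|U|\ge\varepsilon n$, remove from $U$ the clique $K$ given by the claim for the weights
$$w_v=e^{\lambda f_v(U)},\qquad w=\sum_{v\in V}w_v,\qquad a(u)=\sum_{v\in V\setminus N_G(u)}w_v.$$
For $S\subseteq U$ we have $\sum_vw_vf_v(S)=a(S)-(k/r-\gamma)w|S|$. Also $w_vf_v(U)\ge-1/\lambda\ge-h$, because $ze^z\ge-1$ for all real $z$. So (2) gives
$$\sum_vw_vf_v(K)\ge\frac rm\Big(\sum_vw_vf_v(U)-hw\Big)\ge-\frac{rh}{m}(n+w)=-\frac{rh}m\Psi(U).$$
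Using $e^z\le1+z+z^2$ for $|z|\le1$, we obtain
$$\Psi(U\setminus K)=n+\sum_vw_ve^{-\lambda f_v(K)}\le\Big(1+\frac{\lambda rh}{\varepsilon n}+\lambda^2r^2\Big)\Psi(U).$$

There are at most $n/r$ steps, so the final set $U$ satisfies $\Psi(U)\le2n\exp(\lambda h/\varepsilon+r)$. Thus, for every $v\in V$,
$$f_v(U)\le h/\varepsilon+\sqrt n\,(r+\log(2n))\le\gamma\varepsilon n.$$
If $|U|\ge\varepsilon n$, this shows that $U$ is $0$-good, and the process would not have stopped. Hence $|U|<\varepsilon n$. ∎

## 4. Linking arbitrary pairs

A *switch* for two vertices $x,y$ is a set $S\subseteq V\setminus\{x,y\}$ of $4r-1$ vertices such that both $S\cup\{x\}$ and $S\cup\{y\}$ are tileable. Put $t=\lfloor r/k\rfloor\ge1$.

**Lemma 4.** *There is a pattern with roots $x,y$ and all $d_i\le t$ such that, in any copy, the non-root vertices form a switch for the roots.*

**Proof.** Take vertices $x,y,x',y'$ and disjoint sets of further vertices with sizes
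$$|A|=|B|=r-1,\qquad |P|=|Q|=k-1,\qquad |D|=r-k,\qquad |E|=r-k+1.$$
Write unions by juxtaposition. Let $F$ be the union of the following eight $r$-cliques:
$$\begin{array}{llll}
xA,\quad&x'PD,\quad&QE,\quad&y'B,\\
x'A,&PE,&y'QD,\quad&yB.
\end{array}$$
The first row partitions $V(F)\setminus\{y\}$ and the second partitions $V(F)\setminus\{x\}$. This gives the switch property.

Since $r\le kt+k-1$, we can split
$$A=A_0A_1\cdots A_t,\qquad B=B_0B_1\cdots B_t,\qquad D=D_1\cdots D_t,\qquad E=E_1\cdots E_t$$
into possibly empty parts of size at most $k$, with $|A_0|,|B_0|\le k-2$ and $|D_t|\le k-1$. Colour an edge of $F$ red if it lies inside one of the following sets, and blue otherwise:

* $xx'A_0$, $x'P$ or $x'D_t$;
* $yy'B_0$ or $y'Q$;
* $A_i$, $B_i$ or $E_i$ with $1\le i\le t$, or $D_i$ with $1\le i<t$.

Each listed set has at most $k$ vertices. The sets are disjoint, except that the first three share $x'$ and the next two share $y'$. This gives (P2). The roots lie in different red components and have red degree at most $k-2$, which gives (P3).

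The bags, in order, are as follows.

| Bag | Roots and earlier bags to which it may have blue edges |
|---|---|
| $A_i$, for $i=1,\dots,t$ | $x,\ A_1,\dots,A_{i-1}$ |
| $x'A_0$ | $A_1,\dots,A_t$ |
| $B_i$, for $i=1,\dots,t$ | $y,\ B_1,\dots,B_{i-1}$ |
| $y'B_0$ | $B_1,\dots,B_t$ |
| $D_iE_i$, for $i=1,\dots,t-1$ | $x'A_0,\ y'B_0,\ D_1E_1,\dots,D_{i-1}E_{i-1}$ |
| $D_tE_t$ | $y'B_0,\ D_1E_1,\dots,D_{t-1}E_{t-1}$ |
| $PQ$ | $D_1E_1,\dots,D_tE_t$ |

Every list on the right has at most $t$ entries. Finally, $F$ has no edges between $D$ and $E$ or between $P$ and $Q$, so (P1) holds. ∎

**Lemma 5.** *Let $0<\gamma<k/r$ and $0<\varepsilon\le1$. There is $C_0=(2/(\gamma\varepsilon))^{O_r(1)}$ such that the following holds for $C\ge C_0$. Let $U$ be $\gamma$-good with $|U|\ge\varepsilon n$. Let $M$ be a set of at most $\gamma|U|/(8r)$ pairs of vertices of $V\setminus U$, with each vertex in at most two pairs. Then a.a.s. the pairs in $M$ have pairwise disjoint switches inside $U$.*

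**Proof.** Any set of at most $t$ vertices has at least $(1-tk/r+t\gamma)|U|\ge\gamma|U|$ common neighbours in $U$. So, for every set $Y$ with $|Y|\le4r|M|\le\gamma|U|/2$, taking all $U_i=U\setminus Y$ is $(\gamma\varepsilon/2)$-suitable for the pattern of Lemma 4. Let $c$ be the corresponding constant from Lemma 2, and let $C\ge4k/c$.

Expose $R$ in $2k$ rounds. In each round, keep choosing switches in the unused part of $U$, for pairs that do not yet have one, until no further choice is possible. Condition on the earlier rounds, and suppose that $m\ge1$ pairs remain at the start of the current round. We claim that a.a.s. fewer than $mn^{-1/(2k)}$ remain at its end.

Otherwise, the remaining pairs include a set $I$ of $s=\lceil mn^{-1/(2k)}/3\rceil$ disjoint pairs. None of them has a switch in $U\setminus(Y_0\cup Y_1)$, where $Y_0$ is the fixed set used in earlier rounds and $Y_1$ is the set used in this round.

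We have $|Y_0|\le4r(|M|-m)$ and $|Y_1|\le4rm$. The number of possibilities for $(I,Y_1)$ is therefore at most $\min\{4^n,n^{5rm}\}$. For each fixed possibility, Lemma 2(ii) shows that the probability of having no such switch is at most
$$\exp\big(-\min\{2n,\ c\,m\,n^{1/(2k)}/3\}\big).$$
So the claim fails with probability at most
$$4^ne^{-2n}+\Big(n^{5r}e^{-cn^{1/(2k)}/3}\Big)^m=o(1).$$
Since $|M|\le n$, a.a.s. no pair remains after $2k$ rounds. ∎

## 5. Proof of Theorem 1(a)

Put
$$\eta=\frac{\gamma}{64r^24^r},\qquad \varepsilon=\frac{\gamma\eta}{32r},\qquad m=\lfloor\eta n\rfloor.$$
We expose $R$ in four rounds. Each round applies Lemma 3 or Lemma 5 with parameters $\gamma/2$ and $\varepsilon$, to sets determined by the earlier rounds. Thus $C=(2/\gamma)^{O_r(1)}$ suffices for all four applications to succeed a.a.s.

By Hoeffding's inequality, a random $m$-subset of $V$ fails to be $\gamma/2$-good with probability at most $ne^{-\gamma^2m/2}<1$. Fix a $\gamma/2$-good set $X$ of size $m$.

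Let $\mathcal T$ be the family of $r$-sets $T\subseteq[2m]=\{1,\dots,2m\}$ with $\max T-\min T<2r$. Then $|\mathcal T|\le4^rm$, and $\mathcal T$ has the following property.

> $(*)$ If $J\subseteq[2m]$ contains all odd elements of $[2m]$ and $r$ divides $|J|$, then $J$ can be partitioned into members of $\mathcal T$.

Indeed, list $J$ in increasing order and cut the list into groups of $r$. Consecutive elements differ by at most $2$, so each group lies in $\mathcal T$.

**Round 1: placing the template.** By (1) and Lemma 3, $V\setminus X$ contains at least $n/(2r)\ge|\mathcal T|$ disjoint $r$-cliques. Choose a different one, $K_T$, for each $T\in\mathcal T$, and label its vertices bijectively by the elements of $T$. Label the vertices of $X$ bijectively by the even elements of $[2m]$.

Let $L_i$ be the set of vertices labelled $i$. These sets are disjoint and nonempty. Their union $L$ has size at most $(r4^r+1)m\le\gamma n/(32r)$.

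**Round 2: building the absorber.** Arrange each $L_i$ in an arbitrary order, and let $M$ consist of all consecutive pairs in these orders. By (1), $V\setminus L$ is $\gamma/2$-good. Also $|M|\le|L|\le(\gamma/2)|V\setminus L|/(8r)$. So Lemma 5 gives disjoint switches in $V\setminus L$ for all pairs in $M$.

Let $A_i$ be the union of $L_i$ and the switches of its pairs, and let $A=\bigcup_iA_i$. Then $|A|\le4r|L|\le\gamma n/8$. Moreover,
$$A_i\setminus\{v\}\text{ is tileable for every }v\in L_i.\tag{3}$$
To see this, tile each switch together with the member of its pair that is farther from $v$ in the order on $L_i$.

**Claim.** *If $X'\subseteq X$ and $r$ divides $|A\setminus X'|$, then $A\setminus X'$ is tileable.*

Let $J$ be the set of labels that do not occur on $X'$. By (3), each $|A_i|\equiv1\pmod r$, so
$$|J|=2m-|X'|\equiv|A\setminus X'|\equiv0\pmod r.$$
Use $(*)$ to partition $J$ into members $T$ of $\mathcal T$. The corresponding cliques $K_T$, together with $X'$, contain exactly one vertex of each $L_i$. Take these cliques, and tile the rest of each $A_i$ by (3). This proves the claim.

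**Round 3: covering almost everything.** By (1) and Lemma 3, we can tile $V\setminus A$ apart from a set $Z$ with $|Z|<\varepsilon n\le(\gamma/2)|X|/(8r)$.

**Round 4: covering the rest.** Pair the vertices $z\in Z$ with distinct, arbitrary partners outside $X\cup Z$. Lemma 5 gives disjoint switches $S_z\subseteq X$ for these pairs. Tile each $S_z\cup\{z\}$; the partners play no further role.

Put $X'=\bigcup_zS_z$. The cliques chosen in Rounds 3 and 4 leave exactly $A\setminus X'$ uncovered. Its size is divisible by $r$ because $n$ is. By the claim it is tileable, which completes the $K_r$-factor. ∎

## 6. Proof of Theorem 1(b)

We use the construction from [4, 9]. Let $G$ have an independent set $I$ of size $\lfloor(1-\alpha)n\rfloor$ and all edges not contained in $I$. Then $\delta(G)\ge\alpha n$. Put $\sigma=1-\alpha-(k-1)/r>0$ and $c=\sigma/(2r)$. By monotonicity we may take $p=cn^{-2/k}$.

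Suppose that $G\cup G(n,p)$ has a $K_r$-factor in which exactly $N$ cliques have at least $k$ vertices in $I$. Then $|I|\le(k-1)n/r+rN$. Hence $G(n,p)$ contains at least $N\ge(\sigma n-1)/r$ copies of $K_k$.

The number of copies of $K_k$ in $G(n,p)$ has mean at most $n^kp^{\binom k2}\le\sigma n/(2r)$. Its variance is
$$O\Big(\sum_{j=2}^kn^{2k-j}p^{2\binom k2-\binom j2}\Big)=O\Big(\sum_{j=2}^kn^{2-j+j(j-1)/k}\Big)=O(n).$$
By Chebyshev's inequality, a $K_r$-factor exists with probability $O(1/n)$. ∎
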